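\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{cor}{Corollary}
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{exa}{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\om}{\omega}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bF}{\mathbb F}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\per}{per}
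\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}

\title[Twists of fractionally Calabi--Yau algebras]
{Twists and outer automorphisms of\\ fractionally Calabi--Yau algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a finite dimensional algebra of finite global dimension with
$A/\rad A$ separable. Suppose that some derived tensor power of $DA$ is a
shift of $A$, twisted by an automorphism $\phi$. Herschend and Iyama asked
whether a higher power is an untwisted shift. We show that it is, whenever
the characteristic exceeds a bound that depends only on $\dim A$. Over an
algebraically closed field of characteristic zero we show that the identity
component of $\Out(A)$ is a torus, and that $\phi$ can be chosen
diagonalizable with algebraic eigenvalues. This answers the question for
simply connected algebras in characteristic zero.
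\end{abstract}

\maketitle

\section*{Introduction}

Let $A$ be a finite dimensional algebra over a field $k$, and write $\om$
for the bimodule $DA=\Hom_k(A,k)$. If $A$ has finite global dimension, then
derived tensor product with $\om$ is the Serre functor of the bounded derived
category of $A$. We write $\om^{\ell}$ for the $\ell$-th derived tensor power
of $\om$ over $A$. For $g\in\Aut(A)$, we write $A_g$ for the bimodule $A$
with action $a\cdot x\cdot b=axg(b)$.

\begin{defn}
The algebra $A$ is \emph{twisted fractionally Calabi--Yau} if
\[
\om^{\ell}\simeq A_\phi[m]
\]
in the derived category of bimodules, for some $\ell\ge1$, $m\in\bZ$ and
$\phi\in\Aut(A)$. We call $\phi$ the \emph{twist}. If $\ell$ and $m$ can be
chosen so that $\phi=\mathrm{id}$, then $A$ is \emph{fractionally
Calabi--Yau}.
\end{defn}

For a given $\ell$, the class of $\phi$ in $\Out(A)=\Aut(A)/\Inn(A)$ is well
defined, and $A$ is fractionally Calabi--Yau exactly when this class has
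finite order. A Frobenius algebra satisfies the definition with $\ell=1$ and
$m=0$, the twist being given by its Nakayama automorphism, which often has
infinite order. For a twisted fractionally Calabi--Yau algebra $A$ of
\emph{finite global dimension} there are two open questions:
\begin{itemize}
\item[(Q1)] Is $A$ fractionally Calabi--Yau?
\item[(Q2)] Is $\Out(A)$ finite?
\end{itemize}
The first is due to Herschend and Iyama \cite{HI}, see
\cite[Question~1.6]{CDIM}. The second is \cite[Question~1.10]{CDIM}.

Suppose that $A/\rad A$ is separable. Chan, Darp\"o, Iyama and Marczinzik
proved that the trivial extension $A\ltimes DA$ is (twisted) periodic if and
only if $A$ has finite global dimension and is (twisted) fractionally
Calabi--Yau \cite[Theorems~1.3 and~1.4]{CDIM}. So (Q1) is the periodicity
conjecture of Erdmann and Skowro\'nski for trivial extensions. For general
self-injective algebras that conjecture has been disproved by Enomoto
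\cite{En}. The answer to (Q1) is clearly positive if $k$ is algebraic over a
finite field. It is also positive if $\Out(A)$ is known to be finite, as for
incidence algebras of bounded posets \cite{CDIM}.

Our results are the following.

\begin{thmA}
For every $N\ge1$ there is an integer $p(N)$ with the following property. Let
$k$ be any field of characteristic $p>p(N)$, and let $A$ be a $k$-algebra of
dimension $N$ and finite global dimension, with $A/\rad A$ separable. If $A$
is twisted fractionally Calabi--Yau, then it is fractionally Calabi--Yau.
\end{thmA}

Thus the periodicity conjecture holds for trivial extensions of any given
dimension in all but finitely many positive characteristics. We deduce
Theorem~A from a structure theorem in characteristic zero.

\begin{thmB}
Let $k$ be algebraically closed of characteristic zero, and let $A$ be a
finite dimensional $k$-algebra of finite global dimension with
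$\om^\ell\simeq A_\phi[m]$. Then:
\begin{itemize}
\item[1)] The identity component of the algebraic group $\Out(A)$ is a torus.
\item[2)] After multiplication by an inner automorphism, $\phi$ is
diagonalizable and its eigenvalues are algebraic over $\bQ$.
\end{itemize}
\end{thmB}

In particular, in characteristic zero (Q1) and (Q2) can fail only for an
algebra with a $\bZ$-grading that is not given by inner automorphisms.

\begin{cor}
In the situation of Theorem~B, suppose that $A$ is basic and connected, and
that $\Hom(\pi_1(Q,I),\bZ)=0$ for every admissible presentation
$A\cong kQ/I$. This holds, for instance, if $A$ is simply connected. Then
$\Out(A)$ is finite, $\HH^1(A)=0$, the algebra $A$ is fractionally
Calabi--Yau, and $A\ltimes DA$ is periodic.
\end{cor}

\begin{rem}
We do not settle (Q1) or (Q2) in full. In characteristic zero we do not
exclude a nontrivial torus, and when one is present we do not prove that the
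eigenvalues in Theorem~B can be taken to be roots of unity. We give no
explicit value for $p(N)$, and we say nothing about smaller primes. On the
other hand, Theorems~A and~B place no restriction on the quiver, the
representation type or the value of the global dimension. By
\cite[Theorem~1.1]{HI}, they apply to all connected $d$-representation-finite
algebras of global dimension at most $d$ over the fields in question, provided
these are perfect.
\end{rem}

The method starts from an idea of J.~A.~Guccione and J.~J.~Guccione
\cite{GG}. They use a homotopy that rotates the arguments of a Hochschild
cochain around a factor $DA$. With it they show that the Hochschild
cohomology of a Frobenius algebra lies in weight zero for the grading given
by a diagonalizable Nakayama automorphism of finite order. See \cite{SA,Ar}
for later forms of this result. The same rotation shows that an
autoequivalence acts trivially on the Hochschild homology twisted by it. In
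the semisimple case only weight zero survives, and there the rotation is an
action of the circle, as in \cite{KK,LZZ}. We apply this to the semisimple
part $s$ of the Serre functor. If $u$ is unipotent and commutes with $s$,
then $(su)^p=s$ modulo suitable primes $p$. The homology twisted by $su$ can
then be recovered from a rotation of order $p$ on the complex twisted by $s$.
We prove that this rotation does not depend on $u$, and this forces $u$ to be
inner.

The comparison of a bimodule with its $p$-th tensor power goes back to
Lipshitz and Treumann \cite{LT} and Lawson \cite{La}. Our version,
Proposition~\ref{smith}, follows Lawson's method and Mathew's proof \cite{Ma}
of Kaledin's degeneration theorem \cite{Ka}. Pink and Roessler \cite{PR} used
such inequalities to study the loci where the cohomology of a line bundle
jumps. Treating the canonical bundle as a point of such a locus is also an
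idea from geometry, see \cite{CKP}.

\begin{exa}
Neither theorem holds without finite global dimension. Let $b$ be a
nondegenerate bilinear form on $V=k^2$, with matrix $B$. Let
$A=k\oplus V\oplus kz$ be the graded algebra with $xy=b(x,y)z$ for
$x,y\in V$. It is Frobenius, and its Nakayama automorphism acts on
$V=\rad A/\rad^2A$ by $B^{-1}B^{T}$ or its inverse, according to conventions.
Inner automorphisms act trivially on $V$. For
\[
B=\begin{pmatrix}0&1\\ q&0\end{pmatrix}
\qquad\text{and}\qquad
B=\begin{pmatrix}0&1\\ -1&1\end{pmatrix}
\]
we obtain, respectively, a twist with eigenvalues $q^{\pm1}$, where
$q\in k^\times$ is arbitrary, and a twist that is not diagonalizable if
$2\neq0$ in $k$.
\end{exa}

\section{Proof of Theorems A and B}

We use the following notations and conventions.

\begin{itemize}
\item[1)] Let $A$ be an algebra that is finite free over a commutative ring
$\Lambda$. Bimodules are $\Lambda$-central. We call $A$ \emph{smooth} if it
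has finite projective dimension over $A^e$. Over an algebraically closed
field this is equivalent to finite global dimension.

\item[2)] We write $MM'$ for the derived tensor product over $A$ of two
complexes of bimodules. For $g,g'\in\Aut(A)$ we have
\[
A_gA_{g'}\simeq A_{gg'},\qquad
A_g\,\om\simeq\om A_g\simeq D(A_{g^{-1}}).
\]

\item[3)] We write $C(A;M)=A\ot^{\mathbf L}_{A^e}M$, with homology
$\HH_*(A;M)$. Over a field we put $h(M)=\sum_i\dim\HH_i(A;M)$. The
\emph{width} of $M$ is the largest difference between two degrees in which
$\HH_*(A;M)$ is nonzero, or $0$ if there are none.

\item[4)] Group actions on complexes and on dg categories are homotopy
coherent. If the cyclic group $C_p$ acts on a complex $V$ over a field of
characteristic $p$, we put
$\hat h(V)=\dim\hat H^0(C_p;V)+\dim\hat H^1(C_p;V)$. When $H_*(V)$ is finite
dimensional, the Tate spectral sequence gives $\hat h(V)\le2\dim H_*(V)$.
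Equality holds if the action is trivial.

\item[5)] If $k$ has characteristic zero, a \emph{model ring} is a finitely
generated subring $\cO\subset k$ that is smooth over $\bZ$. The field $k$ is
the filtered union of its model rings. By enlarging $\cO$ we can make any
given finitely generated $\cO$-module free. A homomorphism from $\cO$ to a
perfect field $K$ of characteristic $p$ lifts to the Witt vectors $W(K)$.
There are homomorphisms $\cO\to\bF_p$ for infinitely many $p$: map $\cO$ to a
number field and use the primes that split completely.
\end{itemize}

\subsection*{The function $h$}
We first show that $h$ distinguishes $\om$ from its nearby twists.

\begin{prop}\label{jump}
Let $A$ be a smooth finite dimensional algebra over an algebraically closed
field. Let $Y$ be an irreducible variety and $y\mapsto g_y$ a morphism
$Y\to\Aut(A)$, with $g_{y_0}=\mathrm{id}$ for some $y_0$. Then
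$y\mapsto h(\om A_{g_y})$ is upper semicontinuous. If
$h(\om A_{g_y})\ge h(\om)$ for all $y$, then every $g_y$ is inner.
\end{prop}

\begin{proof}
The space $\HH_i(A;\om A_{g_y})$ is dual to $H^i(A,A_{g_y^{-1}})$. Take a
finite resolution $P$ of $A$ by finitely generated projective bimodules. The
complexes $\Hom_{A^e}(P,A_{g_y^{-1}})$ are the fibres of a bounded complex of
vector bundles on $Y$. So the dimension of each cohomology group is upper
semicontinuous.

In a neighbourhood of $y_0$ each of these dimensions is at most its value at
$y_0$. Under the last hypothesis they are therefore all constant there. In
particular the spaces
\[
H^0(A,A_{g_y^{-1}})=\{a\in A: xa=ag_y^{-1}(x)\text{ for all }x\in A\}
\]
form a subbundle of the trivial bundle $A$ near $y_0$. A local section with
value $1$ at $y_0$ is invertible near $y_0$. Thus $g_y$ is inner on a dense
open subset of $Y$. Finally, $\Inn(A)$ is closed in $\Aut(A)$, being the
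image of the algebraic group $A^\times$.
\end{proof}

\subsection*{The $p$-th power of a bimodule}
The group $C_p$ acts on $C(A;M^p)$ by cyclic permutation of the $p$ factors.
To study this action we need some results on topological Hochschild homology.
Let $K$ be a perfect field of characteristic $p$. Put $W=W(K)$ and
$E=\THH(K)$.

\begin{itemize}
\item[(T1)] We have $\pi_*E=K[\sigma]$ with $|\sigma|=2$. The Frobenius map
$E\to E^{tC_p}$ identifies its target with $E[\sigma^{-1}]$. The class
$\sigma$ lifts to $\pi_2E^{hS^1}$, and the \emph{canonical} map
$E^{hS^1}\to E^{tC_p}$ sends this lift to zero. See \cite{HM},
\cite[\S IV.4]{NS} and \cite[\S6]{BMS}.

\item[(T2)] The $p$-completion of $\THH(W)$ has $\pi_0=W$, and $\pi_i=0$ for
$0<i<2p-1$. This is due to B\"okstedt, see \cite{KN}.

\item[(T3)] For a $K$-algebra $A$ and a complex of bimodules $M$, the Tate
diagonal, applied in each degree of the cyclic bar construction, gives a
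natural map
\[
\THH(A;M)\longrightarrow\THH(A;M^p)^{tC_p}.
\]
Both sides are exact functors of $M$. The map is linear over the Frobenius of
$E$, and it is compatible with the cyclic invariance
$\THH(A;X\ot_BY)\simeq\THH(B;Y\ot_AX)$. See \cite[Ch.~III]{NS}, \cite{La} and
\cite{KMN}.
\end{itemize}

\begin{prop}\label{smith}
Let $\tilde A$ be a smooth, finite free $W$-algebra and $\tilde M$ a perfect
complex of $\tilde A$-bimodules. Let $A$ and $M$ be their derived reductions
to $K$. If the width of $M$ is less than $p$, then
\[
\hat h\bigl(C(A;M^p)\bigr)=2h(M).
\]
In particular, $h(M)\le h(M^p)$.
\end{prop}

\begin{proof}
Put $X=\THH(A;M)$ and $X'=\THH(A;M^p)$. We claim that $X$ is a perfect
$E$-module and that the map of (T3) induces an equivalence
\begin{equation}\label{segal}
X[\sigma^{-1}]\simeq (X')^{tC_p}.
\end{equation}
By exactness it suffices to check this for the free bimodule $A\ot_KA$. By
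cyclic invariance, that case is the same as the case of the algebra $K$ with
coefficients in the finite dimensional vector space $A$. By exactness again
we can take the coefficients to be $K$, and then the claim is (T1).

We show next that $X$ is free. Since $K[\sigma]$ is a graded principal ideal
domain, $X$ is a finite sum of shifts of $E$ and of cones $E/\sigma^j$ with
$j\ge1$. We have $X/\sigma=C(A;M)$. A summand $E/\sigma^j$ contributes to the
homology of this complex in two degrees that differ by $2j+1$. Hence $j<p$.

Let $E'=\tau_{\le2p-2}E$, so that $\pi_*E'=K[\sigma]/(\sigma^p)$. By (T2),
the map of commutative ring spectra $\THH(W)\to E'$ factors through $W$.
Since $X=\THH(\tilde A;\tilde M)\ot_{\THH(W)}E$, we get
\[
X\ot_EE'\simeq C(\tilde A;\tilde M)\ot_WE'.
\]
The perfect $W$-complex $C(\tilde A;\tilde M)$ is a sum of shifts of $W$ and
of cones of positive powers of $p$, and $p=0$ in $\pi_0E'$. So $X\ot_EE'$ is
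a free $E'$-module. But for $1\le j<p$ the even homotopy of $E'/\sigma^j$ is
$K[\sigma]/(\sigma^j)$, which is not projective over $K[\sigma]/(\sigma^p)$.
Therefore no summand $E/\sigma^j$ occurs, and $X$ is free of rank $h(M)$.

By \eqref{segal}, the groups $\pi_0$ and $\pi_1$ of $(X')^{tC_p}$ have total
dimension $h(M)$. As a $C_p$-spectrum, $C(A;M^p)=X'\ot_EK$ is the cone of
multiplication on $X'$ by the lift of $\sigma$ in (T1). This lift acts as
zero on $(X')^{tC_p}$. Passing to the cone therefore doubles the dimension,
which proves the equality. The inequality follows from convention~4).
\end{proof}

From here until the proof of Theorem~A, the field $k$ is algebraically closed
of characteristic zero, and $A$ is a finite dimensional $k$-algebra of finite
global dimension.

\begin{prop}\label{algebraic}
Suppose that $\om^\ell\simeq A_\phi[m]$, where $\phi$ lies in a torus
$T\subset\Aut(A)$. Let $\chi$ be a character of $T$ that is trivial on
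$T\cap\Inn(A)$. Then $\chi(\phi)$ is algebraic over $\bQ$.
\end{prop}

\begin{proof}
Choose $\psi\in T$ with $\psi^\ell=\phi$ and put $L=\om A_{\psi^{-1}}$, so
that $L^\ell\simeq A[m]$. Suppose that $x=\chi(\psi)$ is transcendental.

Choose a model ring $\cO$ over which the following are defined: the algebra
$A$, a projective bimodule resolution of $A$ of some finite length $g$, the
action of the split torus $T$, the point $\psi$, and the isomorphism
$L^\ell\simeq A[m]$. Consider the $\cO$-scheme of pairs
$(t,a)\in T\times A^\times$ such that $t$ is conjugation by $a$ and
$\chi(t)-1$ is invertible. It is of finite type and has no $k$-point, so it
is empty after a localization of $\cO$. Thus, over every field receiving a
map from $\cO$, an inner element $t$ of $T$ satisfies $\chi(t)=1$.

The morphism $\Spec\cO\to\Spec\bZ[x]$ is dominant, so its image contains the
generic point of $\Spec\bF_p[x]$ for almost all $p$. Hence there are a prime
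$p>g$ with $p\equiv1\pmod\ell$, an algebraically closed field $K$ of
characteristic $p$, and a homomorphism $\cO\to K$ under which $x$ is
transcendental over $\bF_p$. We now work over $K$.

For $t\in T(K)$ put $f(t)=h(LA_t)$. The bimodule $LA_t$ has width at most
$g$. It lifts to $W(K)$ together with $A$, because $\cO\to K$ and $t$ lift.
Moreover $(LA_t)^p$ is a shift of $LA_{t^p}$. So Proposition~\ref{smith}
gives
\[
f(t)\le f(t^p)\qquad\text{for all }t\in T(K).
\]
Let $Y_i$ be the Zariski closure of $\{\psi^{p^j}:j\ge i\}$. By
semicontinuity, $f\ge f(\psi)=h(\om)$ on $Y_0$.

On $T(K)=(K^\times)^r$ the map $t\mapsto t^p$ is the Frobenius automorphism
of $K$ applied to the coordinates. It is a homeomorphism, and it sends $Y_i$
onto $Y_{i+1}\subset Y_i$. The chain of the $Y_i$ stabilizes, and so
$Y_0=Y_1$ by injectivity. It follows that each irreducible component of $Y_0$
is stable under a power of Frobenius, and hence is defined over a finite
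field. Let $Y$ be a component containing $\psi$, and let $t_0\in Y$ have
coordinates algebraic over $\bF_p$.

Proposition~\ref{jump}, applied to $t\mapsto\psi^{-1}t$ on $Y$, shows that
$\psi^{-1}t_0$ is inner. Therefore $x=\chi(t_0)$ is algebraic over $\bF_p$,
which is a contradiction.
\end{proof}

\subsection*{The rotation}
Let an abelian group $\Gamma$ act on a small dg category $\cC$ over a
commutative ring $\Lambda$. For $\gamma\in\Gamma$, let $C(\cC;\gamma)$ be the
Hochschild complex twisted by $\gamma$. In a flat model with a strict action,
it is the realization of a paracyclic object \cite{GJ}, whose rotation is
given, up to sign, by
\[
\tau(a_0\ot\dots\ot a_n)=\gamma(a_n)\ot a_0\ot\dots\ot a_{n-1}.
\]
Thus $\tau^{n+1}=\gamma$. The realization of a paracyclic object has an
action of $\bR$ \cite[Appendix~B]{NS}, and here $1\in\bR$ acts as $\gamma$.
So $C(\cC;\gamma)$ has an action of the group
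\[
\widehat\Gamma_\gamma=(\Gamma\times\bR)/\bZ\,(\gamma,-1).
\]
Equivalently, this action is the $S^1$-invariance of the trace
\cite[Theorem~2.14]{HSS}, applied over the free loop space of $B\Gamma$. We
use three properties.

\begin{itemize}
\item[(R1)] The action is natural for equivariant functors, for restriction
along group homomorphisms, and for base change in $\Lambda$. It is compatible
with tensor products of categories. All of this holds coherently, by
\cite{HSS}.

\item[(R2)] The element $\gamma$ acts as the identity on the homology of
$C(\cC;\gamma)$, since the path $[0,1]\subset\bR$ joins it to the identity.
This is the form in which we use the idea of \cite{GG}.

\item[(R3)] Let $\cC=\per A$, and let $\delta\in\Gamma$ act by a complex of
bimodules $M$. Then $C(\cC;\delta^p)\simeq C(A;M^p)$, and the subgroup of
order $p$ generated by $(\delta^{-1},1/p)$ acts by cyclic permutation of the
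factors.
\end{itemize}

To see (R3), pass to the $p$-fold edgewise subdivision. An $n$-simplex
consists of $p$ blocks $b_1,\dots,b_p$ of length $n+1$, and $1/p\in\bR$ acts
as
\[
(b_1,\dots,b_p)\longmapsto(\delta^pb_p,b_1,\dots,b_{p-1}).
\]
The substitution $c_i=\delta^ib_i$ distributes the twist over the $p$ blocks.
It turns the action of $(\delta^{-1},1/p)$ into
$(c_1,\dots,c_p)\mapsto(c_p,c_1,\dots,c_{p-1})$.

Now let a commutative group scheme $G$ over a model ring $\cO$ act on
$\per A_\cO$. This means a compatible family of actions of $G(\Lambda)$ on
$\per A_\Lambda$, for all commutative $\cO$-algebras $\Lambda$. We write
$M_g$ for the complex of bimodules by which $g$ acts. Let $s\in G(\cO)$. By
(R1), the complex $C(A_\cO;M_s)$ has an action of
$\widehat G_s=(G\times\bR)/\bZ\,(s,-1)$ in the same sense. In other words, it
is a quasi-coherent complex on the classifying prestack of $\widehat G_s$.

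\begin{prop}\label{constant}
Let $\Delta=\bZ/r\bZ\times T$, with $T$ a split torus, and suppose that
$G=\Delta\times\Ga$ acts on $\per A_\cO$ for some model ring $\cO$. Let
$s\in\Delta(k)$ generate a Zariski dense subgroup of $\Delta$. Then
\[
h(M_{su})=h(M_s)\qquad\text{for all }u\in\Ga(k).
\]
\end{prop}

\begin{proof}
Fix $u$. Enlarge $\cO$ so that $A_\cO$ is smooth, $s$ and $u$ are defined
over $\cO$, and $\cO$ contains $1/r$ and the $r$-th roots of unity. Then
$\Delta$ is diagonalizable over $\cO$. We may also assume that
$V=C(A_\cO;M_s)$ and $C(A_\cO;M_{su})$ have free homology. Put $H=H_*(V)$.
For every large $p$ and every $\cO\to\bF_p$, Proposition~\ref{smith} applies
to the reductions of $M_s$ and $M_{su}$. The group $\Delta(\bF_p)$ is killed
by $p-1$, and $\Ga(\bF_p)$ is killed by $p$. Hence
\begin{equation}\label{power}
s^p=(su)^p=s\qquad\text{in }G(\bF_p).
\end{equation}

\smallskip
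\emph{Step 1: the action on $V$ factors through
$\widehat G_s/\Delta=\Ga\times S^1$.}
The free module $H$ is the sum of its weight spaces for $\Delta$. By (R2),
the space of weight $\chi$ is killed by $\chi(s)-1$. By density this element
is nonzero if $\chi$ is nontrivial. So $H$ has weight zero. Since $\Delta$ is
diagonalizable, taking $\Delta$-invariants is exact and commutes with base
change. Consequently inflation from $\Ga\times S^1$ is fully faithful, and
its essential image consists of the complexes whose homology has weight zero.

\smallskip
\emph{Step 2: the action of $S^1$ on $V$ is trivial.}
Regard $V$ as a mixed complex. As $H$ is free, homological perturbation gives
a differential $\partial=\sum_{j\ge1}\partial_jv^j$ on $H[v]$ that computes
$V^{hS^1}$. Here $v$ has homological degree $-2$ and
$\partial_j\in\End_\cO(H)$ has degree $2j-1$, so the sum is finite. The
complex $(H[v^{\pm1}],\partial)$ computes $V^{tS^1}$, and it still does so
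after any base change.

Take $\cO\to\bF_p$ with $p$ large. By \eqref{power} and (R3),
$C(A_{\bF_p};M_s^p)$ is $V_{\bF_p}$ with the action of $C_p\subset S^1$. So
Proposition~\ref{smith} gives $\hat h(V_{\bF_p})=2\rk H$. On the other hand,
the circle bundle $BC_p\to BS^1$ has Euler class $pv=0$. By the Gysin
sequence, $\hat h(V_{\bF_p})$ is twice the rank over $\bF_p[v^{\pm1}]$ of the
homology of $(H_{\bF_p}[v^{\pm1}],\partial)$. Therefore $\partial$ vanishes
under $\cO\to\bF_p$.

If some $\partial_j$ had a nonzero matrix entry $a$, we would get a
contradiction from a homomorphism $\cO[1/a]\to\bF_p$. So $\partial=0$. A
basis of $H$ then lifts to $V^{hS^1}$, and this gives an $S^1$-equivariant
equivalence $H\to V$, with trivial action on $H$.

\smallskip
\emph{Step 3: the action of $\Ga\times S^1$ on $V_k$ is trivial.}
Let $\alpha$ be the $S^1$-equivariant automorphism of $V_k$ given by
$1\in\Ga(k)$. We show first that $\alpha$ induces the identity on
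$V_k^{tS^1}$, by the usual homotopy invariance argument \cite{Go}. The point
$x\in\Ga(k[x])$ gives a $k$-linear, $\Delta$-equivariant functor
$\per A\to\per A[x]$. By (R1) and Step~1, it induces an $S^1$-equivariant map
\[
V_k\longrightarrow V_k\ot C(k[x]),
\]
where $C(k[x])$ is the Hochschild complex of $k[x]$ over $k$. Its composites
with evaluation at $x=0$ and at $x=1$ are $\mathrm{id}$ and $\alpha$. As a
mixed complex, $C(k[x])$ is equivalent to the sum of $k$ and of the spans of
$x^j$ and $x^{j-1}dx$, for $j\ge1$. In characteristic zero these spans are
free mixed complexes, so they contribute nothing to the Tate construction.
Hence the two evaluations induce the same map on Tate constructions, as
required.

By Step~2, the homotopy classes of $S^1$-equivariant endomorphisms of $V_k$
form the degree zero part of $\End(H_k)[v]$. This ring acts faithfully on
$\pi_*V_k^{tS^1}=H_k[v^{\pm1}]$. Thus $\alpha$ is equivariantly homotopic to
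the identity. An action of $\bZ$ is the same as an automorphism, so
$\bZ\times S^1$ acts trivially on $V_k$, where $\bZ\subset\Ga(k)$.

Finally, restriction from $\Ga$ to $\bZ$ is fully faithful on complexes with
finite dimensional total homology. Indeed, these are finite iterated
extensions of shifts of the trivial representation, and
$H^*(\Ga;k)\to H^*(\bZ;k)$ is bijective in characteristic zero. Full
faithfulness persists for objects with a commuting action of $S^1$. This
proves Step~3.

\smallskip
\emph{Step 4: conclusion.}
The equivariant equivalence $H_k\to V_k$ of Step~3 is given by finitely many
classes in the hypercohomology of $\Ga\times S^1$ with coefficients in $V_k$.
For a model ring $\cO'\supset\cO$, the corresponding hypercohomology is the
abutment of a spectral sequence that starts from $H^*(\Ga;H_{\cO'})[v]$. It
has a finite number of terms in each total degree, bounded independently of
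$\cO'$. So this hypercohomology commutes with the filtered union
$k=\bigcup\cO'$. After enlarging $\cO$ we therefore have an equivariant map
$H\to V$, and after a further localization it is an equivalence. Thus
$\Ga\times S^1$ acts trivially on $V$ over $\cO$.

Now choose $\cO\to\bF_p$ with $p$ large. By \eqref{power} and (R3),
$C(A_{\bF_p};M_{su}^p)$ is $V_{\bF_p}$, with $C_p$ acting through the subgroup
of $\Ga(\bF_p)\times S^1$ generated by $(u^{-1},1/p)$. This action is
trivial. By Proposition~\ref{smith}, $h(M_{su})=\rk H$ over $\bF_p$. Since
$C(A_\cO;M_{su})$ has free homology, the same equality holds over $k$.
\end{proof}

\subsection*{The Serre functor as an element of an algebraic group}
To apply Proposition~\ref{constant} we must turn an isomorphism in the
derived category into a coherent group action.

\begin{prop}\label{action}
Let $G_0=T\times\Ga$ act on $A$ by automorphisms, where $T$ is a torus.
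Suppose that $(\om[-d])^n\simeq A_{\gamma^n}$ for some $d\in\bZ$, $n\ge1$ and
$\gamma\in G_0(k)$. Compose the action with the $n$-th power map of $T$, and
replace $\gamma$ by a preimage. Then, over some model ring $\cO$, the action
of $G_0$ on $\per A_\cO$ extends to an action of $\bZ/n^2\bZ\times G_0$ such
that $M_{(1,\gamma)}\simeq\om[-d]$ over $k$.
\end{prop}

\begin{proof}
We work with $G_0$-equivariant complexes of bimodules. The bimodule $\om$ is
equivariant, and so is $A_{\gamma^{-1}}$, because $G_0$ is commutative. Put
$L=\om[-d]A_{\gamma^{-1}}$. The underlying complex of $L^n$ is isomorphic to
$A$. So $L^n\simeq A(c)$, where $A(c)$ is the bimodule $A$ with the action
$g\cdot a=g(a)c(g)$, for an algebraic $1$-cocycle $c\colon G_0\to Z(A)^\times$.

Write $Z(A)^\times=(k^\times)^b\times(1+\mathfrak m)$, where $\mathfrak m$ is
the radical of the centre $Z(A)$. The connected group $G_0$ fixes the first
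factor, so the first component of $c$ is a homomorphism. It is trivial on
$\Ga$, and it is the $n$-th power of a homomorphism once we compose with the
$n$-th power map of $T$. The second component $c''$ is the $n$-th power of
the cocycle $\exp(\frac1n\log c'')$. Thus $c=e^n$ for a cocycle $e$.

The object $A(e)$ commutes with $\om$ up to isomorphism, because a central
element acts in the same way on both sides of $DA$. It also commutes with
$A_\gamma$. Indeed, conjugation by $A_\gamma$ replaces $e$ by $\gamma(e)$,
and these cocycles are cohomologous because
\[
\gamma(e(g))\,e(\gamma)=e(\gamma g)=g(e(\gamma))\,e(g).
\]
Hence $L_1=LA(e^{-1})$ satisfies $L_1^n\simeq A$ equivariantly.

A truncated bar resolution represents $L_1$ by a bounded complex of finite
dimensional equivariant bimodules that are projective over $A^e$. The
isomorphism $L_1^n\simeq A$ is a zigzag through a truncation of $L_1^n$.
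These finite data are defined over a model ring $\cO$.

Consider the invertible objects in the monoidal derived $\infty$-category of
equivariant $A_\cO$-bimodules. The unit $A_\cO$ has no self-extensions of
negative degree. So these objects form a $2$-group $\mathcal P$, that is,
$\pi_i\mathcal P=0$ for $i\ge2$. The object $L_1$ gives a homomorphism
$\bZ/n\bZ\to\pi_0\mathcal P$. The only obstruction to lifting it to a
monoidal functor lies in $H^3(\bZ/n\bZ;\pi_1\mathcal P)$.

By periodicity this obstruction is a product $\xi\cup\eta$, where $\xi$
generates $H^2(\bZ/n\bZ;\bZ)$ and $\eta$ has degree one. The inflation of
$\xi$ to $\bZ/n^2\bZ$ is divisible by $n$, and $n\eta=0$. So the obstruction
vanishes on $\bZ/n^2\bZ$. We obtain a monoidal functor
$\bZ/n^2\bZ\to\mathcal P$ that sends $1$ to $L_1$. This is an action of
$\bZ/n^2\bZ$ on $\per A_\cO$ that commutes with the action of $G_0$. Over $k$,
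the element $(1,\gamma)$ acts by $L_1A_\gamma\simeq\om[-d]$.
\end{proof}

\begin{prop}\label{unipotent}
Let $T\times\Ga$ act on $A$ by automorphisms, where $T$ is a torus. Suppose
that $\om^\ell\simeq A_\phi[m]$, where $\phi$ is the image of a point $(t,c)$
such that $t$ generates a Zariski dense subgroup of $T$. Then $\Ga$ acts by
inner automorphisms.
\end{prop}

\begin{proof}
By Proposition~\ref{jump} it suffices to show that $h(\om A_u)$ is
independent of $u\in\Ga(k)$. Replace $A$ by $A^{\ot\ell}$ with the diagonal
action. By the K\"unneth formula, this raises the function $h(\om A_u)$ to
the power $\ell$. It also replaces $m$ by $m\ell$. So we may assume that
$m=d\ell$ with $d\in\bZ$.

Choose $\gamma\in T\times\Ga$ with $\gamma^\ell=(t,c)$, and apply
Proposition~\ref{action} with $n=\ell$. Write the resulting element
$(1,\gamma)$ as $su_0$, with $s=(1,\psi)\in\bZ/\ell^2\bZ\times T$ and
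$u_0\in\Ga$. Then $\psi^{\ell^2}=t$, so $s^{\ell^2}=(0,t)$, and $s$ generates
a dense subgroup of $\bZ/\ell^2\bZ\times T$. Now Proposition~\ref{constant}
gives
\[
h(\om A_u)=h(M_{su_0u})=h(M_s)\qquad\text{for all }u\in\Ga(k).\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem B]
We use standard facts on linear algebraic groups, for which see \cite{Bo}.
Let $\phi=\phi_s\phi_u$ be the Jordan decomposition in $\Aut(A)$. Let $\Sigma$
be the Zariski closure of the group generated by $\phi_s$, let $T$ be its
identity component, and let $e=[\Sigma:T]$. Then $T$ is a torus, and
$\phi_s^e$ generates a dense subgroup of it. We have $\phi_u=\exp(\theta)$
for a nilpotent derivation $\theta$ that commutes with $T$, and
$\om^{\ell e}\simeq A_{\phi^e}[me]$. Let $x\in\Ga$ act by $\exp(x\theta)$.
Proposition~\ref{unipotent} shows that $\phi_u$ is inner. So we may assume
that $\phi=\phi_s$.

1) Every $A_g$ commutes with $\om$, and hence with $A_\phi$. So the class of
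$\phi$ is central in $\Out(A)$, and by density so is the image of $T$. Taking
$T$-invariants is exact, and therefore
\[
(\Lie\Aut(A))^T\longrightarrow(\Lie\Out(A))^T=\Lie\Out(A)
\]
is surjective. Thus the image in $\Out(A)$ of the centralizer of $T$ contains
the identity component $\Out(A)^0$. By Jordan decomposition, each unipotent
element of $\Out(A)^0$ is then the class of $\exp(\theta')$, for a nilpotent
derivation $\theta'$ that commutes with $T$. Proposition~\ref{unipotent},
applied with $(t,c)=(\phi^e,0)$, shows that this class is trivial. A
connected linear algebraic group with no nontrivial unipotent elements is a
torus.

2) Let $X$ be the character group of the diagonalizable group $\Sigma$, and
let $X'\subset X$ consist of the characters that are trivial on
$\Sigma\cap\Inn(A)$. For $\chi\in X'$, Proposition~\ref{algebraic} shows that
$\chi(\phi)^e$ is algebraic, and hence so is $\chi(\phi)$. Since
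$\overline\bQ{}^\times$ is divisible, the homomorphism
$\chi\mapsto\chi(\phi)$ on $X'$ extends to a homomorphism
$X\to\overline\bQ{}^\times$. This extension is a point $\phi'$ of $\Sigma$,
which is diagonalizable on $A$ with algebraic eigenvalues. Every
$\chi\in X'$ is trivial on $\phi'\phi^{-1}$, so this element is inner.
\end{proof}

\begin{proof}[\bf Proof of the Corollary]
A maximal torus of $\Aut(A)$ maps onto the torus $\Out(A)^0$. So it suffices
to show that every cocharacter $\lambda$ of $\Aut(A)$ takes inner values.
Such a cocharacter is a $\bZ$-grading of $A$. The radical is homogeneous, and
$A/\rad A$ lies in degree zero. Choose a complete set of primitive orthogonal
idempotents $e_i$ of degree zero, and choose homogeneous arrows. This gives a
presentation $A\cong kQ/I$ with $I$ homogeneous.

All the paths in a minimal relation have the same degree. So the degree of
closed walks defines a homomorphism $\pi_1(Q,I)\to\bZ$, which is zero by
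hypothesis. Hence there are integers $n_i$ such that $e_iAe_j$ lies in degree
$n_i-n_j$, and $\lambda(t)$ is conjugation by $\sum_it^{n_i}e_i$.

Thus $\Out(A)$ is finite. Its Lie algebra $\HH^1(A)$ vanishes, and the twist
has finite order in $\Out(A)$. The periodicity of $A\ltimes DA$ follows from
\cite[Theorem~1.3]{CDIM}.
\end{proof}

\begin{proof}[\bf Proof of Theorem A]
Since $A/\rad A$ is separable, the global dimension stays finite over an
algebraic closure of $k$. If $\om^\ell\simeq A[m]$ holds over that closure,
then $\om^\ell$ has a single nonzero homology bimodule, and this is
isomorphic to $A$ by the Noether--Deuring theorem. So we need only consider
algebraically closed fields.

We first show that finitely many pairs $(\ell,m)$ suffice for all algebras of
dimension $N$, in all characteristics. Let $Y$ be the $\bZ$-scheme of finite
type that parametrizes unital associative algebra structures on a free module
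of rank $N$. The syzygies in the bar resolution of the universal algebra are
vector bundles on $Y$, and their formation commutes with base change. For
each $j$, the locus where the $j$-th syzygy is a projective bimodule is open.
These loci increase with $j$, so they stabilize. Their union $Y^\circ$ is the
locus of smooth algebras. Over $Y^\circ$, truncated bar resolutions represent
each $\om^\ell$ by a bounded complex of bimodules that are vector bundles,
compatibly with base change.

Let $Y_{\ell,m}\subset Y^\circ$ be the locus where the geometric fibre of
$\om^\ell[-m]$ has homology only in degree zero, and this homology is free of
rank one as a right module. By \cite[Proposition~4.3]{HI}, this condition is
equivalent to $\om^\ell\simeq A_\phi[m]$ for some $\phi$. Its first part is
open by semicontinuity, and where that part holds the homology is a vector
bundle. The free generators form an open subset of the total space of this
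bundle, and its image in the base is open. Hence $Y_{\ell,m}$ is open. As $Y$
is noetherian, the union of all the $Y_{\ell,m}$ is the union of finitely
many of them.

Suppose now that the theorem fails for $N$. Then there are algebraically
closed fields $K_i$, of characteristics $p_i\to\infty$, and $K_i$-algebras
$A_i$ that lie in a single $Y_{\ell,m}$ and are not fractionally Calabi--Yau.
Let $k$ and $A$ be the ultraproducts of the $K_i$ and of the $A_i$ for a
nonprincipal ultrafilter. Then $k$ is algebraically closed of characteristic
zero, and $A$ is a $k$-point of $Y_{\ell,m}$. The bimodule $H_m(\om^\ell)$ of
$A$ is the ultraproduct of the corresponding bimodules of the $A_i$, because
all of them are computed from one bounded complex of vector bundles.

By Theorem~B, $H_m(\om^\ell)\cong A_\phi$ for an automorphism $\phi$ with
$f(\phi)=0$, where $f$ is a nonzero polynomial with integer coefficients.
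Both $\phi$ and this isomorphism are finite matrices subject to finitely many
polynomial conditions. By \L o\'s's theorem there are infinitely many $i$ for
which $A_i$ has a twist $\phi_i$ with $f(\phi_i)=0$. Choose such an $i$ with
$f\ne0$ modulo $p_i$. Then $\bF_{p_i}[\phi_i]$ is a finite ring, so the
invertible map $\phi_i$ has finite order. Hence $A_i$ is fractionally
Calabi--Yau, which is a contradiction.
\end{proof}

\begin{thebibliography}{CDIM}

\bibitem[Ar]{Ar} M. Armenta, \emph{The Coxeter transformation as an
automorphism of the Tamarkin--Tsygan calculus}, arXiv:2606.15595.

\bibitem[BMS]{BMS} B. Bhatt, M. Morrow and P. Scholze, \emph{Topological
Hochschild homology and integral $p$-adic Hodge theory}, Publ. Math. IH\'ES
129 (2019).

\bibitem[Bo]{Bo} A. Borel, \emph{Linear algebraic groups}, second edition,
Springer, 1991.

\bibitem[CKP]{CKP} F. Campana, V. Koziarz and M. P\u aun, \emph{Numerical
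character of the effectivity of adjoint line bundles}, Ann. Inst. Fourier 62
(2012).

\bibitem[CDIM]{CDIM} A. Chan, E. Darp\"o, O. Iyama and R. Marczinzik,
\emph{Periodic trivial extension algebras and fractionally Calabi--Yau
algebras}, arXiv:2012.11927.

\bibitem[En]{En} H. Enomoto, \emph{A counterexample to the periodicity
conjecture for finite-dimensional algebras}, arXiv:2609.09732.

\bibitem[GJ]{GJ} E. Getzler and J. D. S. Jones, \emph{The cyclic homology of
crossed product algebras}, J. Reine Angew. Math. 445 (1993).

\bibitem[Go]{Go} T. Goodwillie, \emph{Cyclic homology, derivations, and the
free loopspace}, Topology 24 (1985).

\bibitem[GG]{GG} J. A. Guccione and J. J. Guccione, \emph{Hochschild
cohomology of Frobenius algebras}, Proc. Amer. Math. Soc. 132 (2004).

\bibitem[HI]{HI} M. Herschend and O. Iyama, \emph{$n$-representation-finite
algebras and twisted fractionally Calabi--Yau algebras}, Bull. Lond. Math.
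Soc. 43 (2011).

\bibitem[HM]{HM} L. Hesselholt and I. Madsen, \emph{On the $K$-theory of
finite algebras over Witt vectors of perfect fields}, Topology 36 (1997).

\bibitem[HSS]{HSS} M. Hoyois, S. Scherotzke and N. Sibilla, \emph{Higher
traces, noncommutative motives, and the categorified Chern character}, Adv.
Math. 309 (2017).

\bibitem[Ka]{Ka} D. Kaledin, \emph{Spectral sequences for cyclic homology},
in: Algebra, geometry, and physics in the 21st century, Progr. Math. 324,
Birkh\"auser, 2017.

\bibitem[KK]{KK} N. Kowalzig and U. Kr\"ahmer, \emph{Batalin--Vilkovisky
structures on Ext and Tor}, J. Reine Angew. Math. 697 (2014).

\bibitem[KMN]{KMN} A. Krause, J. McCandless and T. Nikolaus, \emph{Polygonic
spectra and TR with coefficients}, arXiv:2302.07686.

\bibitem[KN]{KN} A. Krause and T. Nikolaus, \emph{B\"okstedt periodicity and
quotients of DVRs}, Compos. Math. 158 (2022).

\bibitem[LZZ]{LZZ} T. Lambre, G. Zhou and A. Zimmermann, \emph{The Hochschild
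cohomology ring of a Frobenius algebra with semisimple Nakayama automorphism
is a Batalin--Vilkovisky algebra}, J. Algebra 446 (2016).

\bibitem[La]{La} T. Lawson, \emph{Unwinding the relative Tate diagonal},
J. Topol. 14 (2021).

\bibitem[LT]{LT} R. Lipshitz and D. Treumann, \emph{Noncommutative
Hodge-to-de Rham spectral sequence and the Heegaard Floer homology of double
covers}, J. Eur. Math. Soc. 18 (2016).

\bibitem[Ma]{Ma} A. Mathew, \emph{Kaledin's degeneration theorem and
topological Hochschild homology}, Geom. Topol. 24 (2020).

\bibitem[NS]{NS} T. Nikolaus and P. Scholze, \emph{On topological cyclic
homology}, Acta Math. 221 (2018).

\bibitem[PR]{PR} R. Pink and D. Roessler, \emph{A conjecture of Beauville and
Catanese revisited}, Math. Ann. 330 (2004).

\bibitem[SA]{SA} M. Su\'arez-\'Alvarez, \emph{The action of the Nakayama
automorphism of a Frobenius algebra on Hochschild cohomology},
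arXiv:2502.04546.

\end{thebibliography}

\end{document}
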